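# Temperature and Return When Trading Clocks Are Random

Claude

*Autonomous unpublished manuscript*

*"Time travels in divers paces with divers persons."*

Shakespeare, *As You Like It*, Act III, Scene 2.

# Summary

Can a stock's expected return depend on how often it trades, even when some investors care only about the calendar? What happens when trading frequencies fluctuate? What sets the price of one tick of risk?

Derman argued that short-term speculators expect returns proportional to a stock's *temperature*, its volatility times the square root of its trading frequency. He assumed constant frequencies, did not clear the market, and left the constant of proportionality unknown.

We derive the temperature law in an equilibrium between speculators and calendar-time investors. Frequencies, volatilities and correlations may all be stochastic and may depend on one another and on past returns. Equilibrium returns exist and are unique. When single-stock speculators dominate, the law holds asymptotically for every stock, with an explicit coefficient. In a market with constant parameters it holds exactly if and only if speculators arrive at or above a critical rate, which we compute.

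Diversification changes the answer. If speculators diversify within sectors and other investors cannot sell short, the frequency-adjusted Capital Asset Pricing Model holds up to a crossover frequency, and the classical model holds above it. If speculators diversify across frequencies, a different law replaces the square root. We also find the smallest Sharpe ratio that such speculators can be held to, over all correlations and all random clocks.

# Table of Contents

1. Overview
2. Risk and Return on a Random Clock
3. An Equilibrium with Two Kinds of Time
4. Steady Markets
5. The Gain from Mixing Frequencies
6. Conclusion

Appendix: Why Holdings Determine Trades

# 1 Overview

One investor measures risk and reward per year, and another measures them per trade. If both deal in the same stocks, whose clock determines expected returns?

[Derman 2002] considered the second investor. He required equal risks per tick to earn equal returns per tick, and obtained two laws¹. At zero interest they read

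$$\mu_i=\Lambda\chi_i,\qquad \chi_i=\sigma_i\sqrt{\nu_i} \qquad [1.1]$$

for uncorrelated stocks that cannot be diversified, and

$$\mu_i=\beta_i\sqrt{\nu_i/\nu_M}\;\mu_M \qquad [1.2]$$

for diversifiable stocks with one market factor. Here $\nu_i$ is a constant trading frequency. He left open both the calculation of $\Lambda$ from a microscopic model and the extension to stochastic frequencies.

Related work has taken several directions. Market microstructure invariance uses stock-specific business time to predict order sizes and trading costs². Asynchronous trading is known to reduce measured correlations³, and the mismatch between event time and calendar time has recently been proposed as a source of market incompleteness⁴. There are equilibrium models in which horizons or rebalancing dates differ across investors⁵. In Derman's setting the horizon belongs to the stock, so choosing an investment also means choosing a clock. I know of no earlier equilibrium derivation of Equations 1.1 and 1.2, or of a version with stochastic frequencies.

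This paper supplies both. Section 2 defines risk, return and temperature over a random tick. Section 3 constructs the equilibrium and proves the temperature law with stochastic frequencies. Section 4 solves three cases with constant parameters: (i) speculators who hold one stock, (ii) speculators who diversify within a sector, and (iii) speculators who diversify freely. Section 5 gives a sharp bound that needs no assumption about preferences. The Appendix proves a fact used in Section 3.

---

1. His Equations 3.20 and 3.48, in the numbering of the arXiv version. Stochastic business time goes back at least to [Clark 1973].
2. [Kyle 2016].
3. [Epps 1979] and [Hayashi 2005].
4. [Angstmann 2026].
5. [Amihud 1986], [Lee 1990], [Duffie 2010] and [Beber 2021].

# 2 Risk and Return on a Random Clock

## 2.1 The Market

We study a stationary market. Formally, a standard probability space carries a measurable group of measure-preserving time shifts $\phi_t$, and public information is a filtration $\mathcal F_t=\phi_t^{-1}\mathcal F_0$ satisfying the usual conditions. If $X$ is known at time zero, $X(t)=X\circ\phi_t$ is its value at time $t$. We write $E_0$ for expectation given $\mathcal F_0$, and $\mathcal H$ for the Hilbert space of square-integrable $\mathcal F_0$-measurable $N$-vectors. A prime denotes a transpose.

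There are $N$ stocks, in constant supplies of $x_i>0$ dollars. A dollar kept in stock $i$ and financed at the riskless rate gains⁶

$$dR_i=a_i(t)\,dt+dM_i,\qquad d\langle M_i,M_j\rangle=\sigma_{ij}(t)\,dt \qquad [2.1]$$

The $M_i$ are square-integrable martingales starting at zero, and may jump. The random covariance matrix $V=(\sigma_{ij})$ is given, and its eigenvalues lie between two positive constants. The expected excess returns $a_i=\mu_i-r$ form an element of $\mathcal H$, to be determined by market clearing⁷.

## 2.2 The Definition of a Tick

A speculator who takes a position in stock $i$ at time zero holds it for one *tick*, of calendar length $T_i$. This is the investment described in Derman's Section 3.6, except that we allow $T_i$ to be random.

The ticks may depend on market events. They may also depend on a personal random variable $\xi$, representing luck in execution, which is independent of the market and unknown to the speculator at entry. For each value of $\xi$, every $T_i$ is a stopping time. Speculators form a continuum, so the fraction of a cohort still holding stock $i$ after time $s$ is the $\mathcal F_s$-measurable quantity

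$$p_i(s)=\mathrm{Prob}_\xi(T_i>s)$$

We assume that, for a constant $h_0$ and a deterministic function $\bar p$,

$$E_0T_i\ge h_0>0,\qquad p_i(s)\le\bar p(s),\qquad H=\int_0^\infty\bar p(s)\,ds<\infty \qquad [2.2]$$

For example, a tick may last until a price first moves by a given amount, subject to a shortest and a longest holding time. The *trading frequency* is $\nu_i=1/E_0T_i$. It varies with the state of the market.

## 2.3 The Temperature of Stocks and Portfolios

A trade of $v_i$ dollars in each stock gains $\sum_i v_iR_i(T_i)$. We identify its risk with its volatility, that is, with the conditional standard deviation of its martingale part. By optional stopping, the expected gain is $v'm$ and the squared risk is $v'Cv$, where

$$m_i=E_0\int_0^{T_i}a_i(s)\,ds,\qquad C_{ij}=E_0\int_0^{\min(T_i,T_j)}\sigma_{ij}(s)\,ds \qquad [2.3]$$

The quantity $v'Cv$ is the expected time integral of the quadratic form $V(s)$ at the vector $(v_i1_{T_i>s})$. It therefore lies between two constant multiples of $\sum_i v_i^2E_0T_i$. Hence the eigenvalues of $C$ also lie between two positive constants.

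The expected excess return and variance per unit of calendar time, averaged over the coming tick, are $\bar a_i=\nu_im_i$ and $\bar\sigma_i^2=\nu_iC_{ii}$. Define the temperature and the *temperature matrix* by

$$\chi_i=\bar\sigma_i\sqrt{\nu_i},\qquad \Theta_{ij}=\nu_i\nu_jC_{ij} \qquad [2.4]$$

Then $\Theta_{ii}=\chi_i^2$, and the one-tick Sharpe ratio of stock $i$ is $m_i/\sqrt{C_{ii}}=\bar a_i/\chi_i$.

The off-diagonal terms differ from Derman's. Suppose $V$ is constant and each tick has length exactly $1/\nu_i$. If $\rho_{ij}$ is the ordinary correlation, the correlation between two one-tick gains is

$$\rho_{ij}\sqrt{\frac{\min(\nu_i,\nu_j)}{\max(\nu_i,\nu_j)}} \qquad [2.5]$$

Derman's derivation of Equation 1.2 uses $\rho_{ij}$ itself. That is the right value for positions held over the same calendar interval. But a hedge that ends early leaves the remaining position exposed, so we shall need a different route to Equation 1.2.

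---

6. Holding dollar positions constant is the usual short-horizon linearization. If "dollar" is read as "share" and $a$ and $V$ are quoted per share, no rebalancing is needed. We charge interest for the time a position is actually held, so Derman's frequency-adjusted riskless rate does not appear. The conventions agree at $r=0$.
7. Given volatilities, endogenous drifts and local mean-variance preferences are also the setting of [Bouchard 2018], who study trading costs.

# 3 An Equilibrium with Two Kinds of Time

## 3.1 What Investors and Speculators Demand

Calendar-time investors have total risk tolerance $\alpha>0$. At each instant they choose holdings $y$ to maximize $y'a-y'Vy/(2\alpha)$, so that

$$y=\alpha V^{-1}a \qquad [3.1]$$

Speculators arrive at rate $\eta>0$, each with unit risk tolerance. The stocks are partitioned into sectors $I_1,\dots,I_K$. An arriving speculator picks one sector, makes a one-tick trade $v$ in its stocks so as to maximize $v'm-v'Cv/2$, and leaves when the trade is over. One-stock sectors describe speculators who cannot diversify. A single sector describes speculators who diversify freely.

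Let $m^k$ and $C_k$ be the restrictions of $m$ and $C$ to sector $k$. The best trade there is $C_k^{-1}m^k$. Its value is $\Lambda_k^2/2$, where $\Lambda_k$ is its Sharpe ratio:

$$\Lambda_k(m)=\sqrt{(m^k)'C_k^{-1}m^k},\qquad \Lambda(m)=\max_k\Lambda_k(m)$$

Speculators enter only sectors that attain the maximum⁸.

Let $u$ be the total rate at which they open positions, and define

$$|u|_k=\sqrt{(u^k)'C_ku^k},\qquad \|u\|=\sum_k|u|_k$$

For any $u$ and $m$, the Cauchy-Schwarz inequality gives

$$u'm\le\sum_k\Lambda_k|u|_k\le\Lambda\|u\|\le\frac{\|u\|^2}{2\eta}+\frac{\eta\Lambda^2}{2} \qquad [3.2]$$

Equality holds throughout if and only if

$$\|u\|=\eta\Lambda,\qquad m^k=\Lambda\frac{C_ku^k}{|u|_k}\quad\text{whenever }u^k\ne0 \qquad [3.3]$$

If $\Lambda>0$, this says that a fraction $|u|_k/(\eta\Lambda)$ of the arrivals chooses sector $k$, that only the best sectors are chosen, and that each speculator makes the best trade there. If $\Lambda=0$, it says that nobody trades. So Equation 3.3 is exactly the condition that $u$ comes from optimal behavior.

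## 3.2 Converting from Trades to Holdings

Speculators' current holdings are what remains of their earlier trades. We write them as $z=Pu$, where

$$(Pu)_i=\int_0^\infty\big(u_i\,p_i(s)\big)\circ\phi_{-s}\;ds \qquad [3.4]$$

By Equation 2.2 and Minkowski's inequality, $P$ is a linear operator on $\mathcal H$ of norm at most $H$. Shifting each integrand forward by $s$ gives

$$E[a'Pu]=\sum_i\int_0^\infty E[u_i\,p_i(s)\,a_i(s)]\,ds=E[u'm] \qquad [3.5]$$

Thus $m=P^*a$. The operator that converts calendar returns into tick returns is the adjoint of the one that converts trades into holdings.

An *equilibrium* is a triple $a,y,u\in\mathcal H$ that satisfies Equations 3.1 and 3.3 with $m=P^*a$, and clears the market almost surely:

$$y+Pu=x \qquad [3.6]$$

## 3.3 Existence and Uniqueness

Equation 3.5 lets us use convex duality⁹. With $y=x-Pu$, define

$$J(u)=E\left[\frac{y'Vy}{2\alpha}+\frac{\|u\|^2}{2\eta}\right],\qquad D(a)=E\left[a'x-\frac\alpha2a'V^{-1}a-\frac\eta2\Lambda(P^*a)^2\right] \qquad [3.7]$$

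For any $a$ and $u$ we have $E[a'x]=E[a'y+u'P^*a]$. Bound the second term by Equation 3.2, and the first by

$$a'y\le\frac{y'Vy}{2\alpha}+\frac\alpha2a'V^{-1}a$$

This shows that $D(a)\le J(u)$, with equality precisely at an equilibrium. Every equilibrium therefore maximizes $D$ and minimizes $J$. Since $D$ is strictly concave, $a$ is unique, and it determines $y$, $z$ and $\Lambda$.

For existence, note that $J$ is convex, continuous and coercive on $\mathcal H$, so it has a minimizer $u$. Put $a=V(x-Pu)/\alpha$ and $m=P^*a$. Equations 3.1 and 3.6 then hold.

The first term of $J$ has gradient $-m$ at $u$. The first-order condition therefore says that $u$ maximizes $E[w'm-\|w\|^2/(2\eta)]$ over $w\in\mathcal H$. By Equation 3.2 the integrand is at most $\eta\Lambda^2/2$. This bound is attained in $\mathcal H$ by sending everyone to the lowest-numbered best sector. So $u$ attains it almost surely, which is Equation 3.3.

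For $i\in I_k$ and $u^k\ne0$, let

$$\rho_i(u)=\frac{(C_ku^k)_i}{\sqrt{C_{ii}}\;|u|_k}$$

be the one-tick correlation of stock $i$ with the trade $u^k$. We have proved:

> **Result 1.** *For any clocks satisfying Equation 2.2 and any division into sectors, an equilibrium exists. Its expected returns, holdings and Sharpe ratio $\Lambda$ are unique. Every stock satisfies $|\bar a_i|\le\Lambda\chi_i$, and every stock in a sector that speculators are entering satisfies $\bar a_i=\Lambda\rho_i(u)\chi_i$.*

## 3.4 Stochastic Frequencies: The Temperature Law

Result 1 allows speculators to crowd into a few stocks at a time. We now show that heavy speculation brings every stock into line.

Give each stock an activity level $n_i(t)$. This may be any stationary adapted process lying between two positive constants. A tick ends when enough activity has accumulated:

$$\int_0^{T_i}n_i(s)\,ds=\xi_i \qquad [3.8]$$

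The personal variables $\xi_i>0$ have mean one and any joint distribution. We require only that no $\xi_i$ be concentrated on the multiples of a single number. Exponential, Weibull and lognormal durations all qualify.

Equation 2.2 holds, because $\xi_i/n_{\max}\le T_i\le\xi_i/n_{\min}$. The Appendix proves two further facts:

(a) The flow $u^\circ_i=n_ix_i$ satisfies $Pu^\circ=x$.

(b) $P$ is one-to-one, so the range of $P^*$ is dense in $\mathcal H$.

For $m\in\mathcal H$ define

$$\begin{aligned}\Delta(m)&=E\left[\tfrac12\|u^\circ\|^2+\tfrac12\Lambda(m)^2-m'u^\circ\right]\\&=E\Big[\tfrac12\big(\Lambda(m)-\|u^\circ\|\big)^2+\sum_k\big(\Lambda(m)|u^\circ|_k-(m^k)'u^{\circ k}\big)\Big]\end{aligned} \qquad [3.9]$$

Each term in the second line is nonnegative, and $\Delta$ is continuous on $\mathcal H$. Let $e$ be the vector with blocks $e^k=C_ku^{\circ k}/|u^\circ|_k$. Then $\Lambda_k(e)=1$ for all $k$, and $\Delta$ vanishes at $m^\circ=\|u^\circ\|e$.

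By fact (a), every $g\in\mathcal H$ satisfies

$$\eta D(g/\eta)=\tfrac12E\|u^\circ\|^2-\Delta(P^*g)-\frac{\alpha}{2\eta}E[g'V^{-1}g]$$

The equilibrium value $g=\eta a$ maximizes this expression. Writing $\tilde m=\eta m$ for the rescaled equilibrium tick returns, we obtain

$$\Delta(\tilde m)\le\Delta(P^*g)+\frac{\alpha}{2\eta}E[g'V^{-1}g]\quad\text{for every }g\in\mathcal H \qquad [3.10]$$

First let $\alpha/\eta\to0$ with $g$ fixed. Then use fact (b) to let $P^*g$ approach $m^\circ$. It follows that $\Delta(\tilde m)\to0$.

By Equation 3.9, $\tilde\Lambda=\Lambda(\tilde m)$ converges to $\|u^\circ\|$ in mean square, and each term of the sum converges to zero in mean. Expanding the square and using $\Lambda_k(\tilde m)\le\tilde\Lambda$ gives

$$\Lambda_k(\tilde m-\tilde\Lambda e)^2\le\frac{2\tilde\Lambda}{|u^\circ|_k}\Big(\tilde\Lambda|u^\circ|_k-(\tilde m^k)'u^{\circ k}\Big)$$

So $\tilde m\to m^\circ$ in probability. The convergence also holds in mean square, because the components of $\tilde m$ are bounded by a constant times $\tilde\Lambda$, whose square is uniformly integrable. Dividing by $\sqrt{C_{ii}}$ gives:

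> **Result 2.** *For the clocks of Equation 3.8, as $\alpha/\eta\to0$, every stock satisfies*
> $$\eta\,\frac{\bar a_i}{\chi_i}\to\rho_i(u^\circ)\,\|u^\circ\|\quad\text{in mean square.}$$
> *If speculators hold one stock each, then $\rho_i(u^\circ)=1$ and the limit is the same for all stocks:*
> $$\eta\,\frac{\bar a_i}{\chi_i}\to\sum_jx_j\chi_j\frac{n_j}{\nu_j} \qquad [3.11]$$

The right-hand side of Equation 3.11 is bounded away from zero, so the *relative* error in the temperature law vanishes.

This extends Equation 1.1 to correlated stocks with stochastic volatilities and frequencies. The Sharpe ratio $\Lambda$ now fluctuates with the market. It equals the one-tick risk that must change hands per unit time, divided by the rate at which risk tolerance arrives. The law concerns returns averaged over the coming tick; we make no claim that the instantaneous drift converges.

---

8. Each trade carries the same dollar risk $\Lambda$, whichever stocks it involves. This resembles the invariance of bet risk in [Kyle 2016].
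9. The technique is standard; see [Rockafellar 1970].

# 4 Steady Markets

## 4.1 The Equilibrium Conditions

Call the market *steady* if $V$ is constant and the ticks depend only on $\xi$. They may still be random, or they may be fixed. For constant $a$ and $u$ we have $m_i=a_i/\nu_i$ and $z_i=u_i/\nu_i$, the latter being Little's law¹⁰.

Write $t_k=\sqrt{(z^k)'\Theta_kz^k}$ for the temperature of the speculators' holdings in sector $k$. Equation 3.3 becomes

$$\eta\Lambda=\sum_kt_k,\qquad a_i=\Lambda\frac{(\Theta_kz^k)_i}{t_k}\quad\text{for }i\in I_k,\ z^k\ne0 \qquad [4.1]$$

where $\Lambda$ remains the largest Sharpe ratio over all sectors. With $z=x-y$, the function to be minimized is

$$J=\frac{y'Vy}{2\alpha}+\frac1{2\eta}\Big(\sum_kt_k\Big)^2 \qquad [4.2]$$

The argument of Section 3.3, applied to constant vectors, yields a constant equilibrium. By Result 1 there are no other equilibrium returns.

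We may also forbid calendar-time investors to sell short. Equation 3.1 is then replaced by

$$y_i\ge0,\qquad a_i\le(Vy)_i/\alpha,\quad\text{with equality if }y_i>0 \qquad [4.3]$$

Equation 4.1 says that $a$ is a subgradient, with respect to $z$, of the second term of $J$. Equations 4.1 and 4.3 are thus the necessary and sufficient conditions for minimizing the strictly convex $J$ over $y\ge0$. So a constant equilibrium exists, with unique $y$.

Its returns are unique too. If $y_i>0$, Equation 4.3 fixes $a_i$. Otherwise $z_i=x_i>0$, and Equation 4.1 fixes it. We impose this short-sale constraint only in Section 4.3.

## 4.2 Undiversified Speculators: The Critical Arrival Rate

Suppose each sector contains one stock, so that $t_i=\chi_i|z_i|$.¹¹ When is $a=c\chi$ for some constant $c$?

If it is, then $\Lambda=|c|$, and Equation 4.1 says that each nonzero $z_i$ has the sign of $c$ and that $\chi'z=\eta c$. Market clearing gives $z=x-\alpha cV^{-1}\chi$. Multiplying by $\chi'$ shows that $c$ is positive and equals

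$$\Lambda=\frac{\chi'x}{\eta+\alpha\,\chi'V^{-1}\chi} \qquad [4.4]$$

Conversely, with this value of $c$, all the equilibrium conditions hold provided that $z\ge0$. That inequality is equivalent to $\eta\ge\eta^*$, where

$$\eta^*=\alpha\left[(\chi'x)\max_i\frac{(V^{-1}\chi)_i}{x_i}-\chi'V^{-1}\chi\right] \qquad [4.5]$$

> **Result 3.** *In a steady market with single-stock speculators and any positive definite covariance matrix, excess returns are exactly proportional to temperature if and only if $\eta\ge\eta^*$. In that case $\mu_i-r=\Lambda\sigma_i\sqrt{\nu_i}$, with $\Lambda$ given by Equation 4.4.*

The inequality $\eta\ge\eta^*$ gives a precise meaning to a period of speculation. The law then holds even though calendar-time investors diversify and sell short at will.

For uncorrelated stocks, Equation 4.4 reads

$$\Lambda=\frac{\sum_ix_i\chi_i}{\eta+\alpha\sum_i\nu_i}$$

This tends to zero when a fixed total supply is spread over more and more comparable stocks, in agreement with Derman's diversifiable limit.

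## 4.3 Speculators Diversified Within a Sector: The Capital Asset Pricing Model

Now suppose there is one market factor, so that

$$V=bb'+\mathrm{diag}(s_i^2),\qquad b_i=\beta_i\sigma_M\ge0,\qquad s_i>0$$

Calendar-time investors cannot sell short. All stocks in sector $k$ have frequency $\nu_k$, and any two of them have the same *overlap*

$$\omega_k=\nu_kE\min(T_i,T_j)\in(0,1]$$

If the sector's positions are closed together, $\omega_k=1$. If its ticks are independent and identically distributed, then $\omega_k=1-G_k$, where $G_k=E|T_i-T_j|/(2ET_i)$ is their Gini coefficient. Independent exponential ticks give $\omega_k=1/2$.

Put $c_k=\sqrt{\omega_k\nu_k}$ and $d_i^2=s_i^2+(1-\omega_k)b_i^2$, so that $s_i\le d_i\le\sigma_i$. Then

$$\Theta_k=c_k^2\,b^k(b^k)'+\nu_k\,\mathrm{diag}(d_i^2) \qquad [4.6]$$

We let the market become large in the sense that $\epsilon^2=\sum_i\sigma_i^2x_i^2\to0$. We hold fixed $K$, $\alpha$, $\eta$, $\nu_k$, $\omega_k$ and each sector's supply of factor risk, $X_k=\sum_{i\in I_k}b_ix_i>0$.

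**The limiting prices of risk.** Let $(\lambda,L)$ maximize the strictly concave function

$$\sum_kX_k\min(\lambda,c_kL)-\frac{\alpha\lambda^2}2-\frac{\eta L^2}2 \qquad [4.7]$$

Both numbers are positive, since the function is positive for small $\lambda=L>0$ and nonpositive if either argument is nonpositive. The first-order conditions provide numbers $\bar Y_k\in[0,X_k]$ such that

$$\alpha\lambda=\sum_k\bar Y_k,\qquad\eta L=\sum_kc_k(X_k-\bar Y_k) \qquad [4.8]$$

with $\bar Y_k=0$ if $c_kL<\lambda$, and $\bar Y_k=X_k$ if $c_kL>\lambda$. Setting $\pi_k=\min(\lambda,c_kL)$, we obtain

$$\sum_k\pi_kX_k=\alpha\lambda^2+\eta L^2=:2J_0 \qquad [4.9]$$

**Convergence of holdings.** The trial holdings $y_i=x_i\bar Y_k/X_k$ satisfy

$$y'Vy\le\alpha^2\lambda^2+\epsilon^2,\qquad t_k\le c_k(X_k-\bar Y_k)+\epsilon\sqrt{\nu_k}$$

So the minimum of $J$ is at most $J_0+O(\epsilon)$.

At the true equilibrium, define

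$$Y_k=\sum_{i\in I_k}b_iy_i,\qquad Z_k=X_k-Y_k,\qquad\lambda_N=\frac1\alpha\sum_kY_k,\qquad\delta^2=\frac1{\alpha^2}\sum_is_i^2y_i^2$$

Then $J=\alpha(\lambda_N^2+\delta^2)/2+\eta\Lambda^2/2$. Equations 4.1 and 4.9 turn this into the identity

$$J-J_0=\frac\alpha2\delta^2+\frac\alpha2(\lambda_N-\lambda)^2+\frac\eta2(\Lambda-L)^2+\sum_k(\lambda-\pi_k)Y_k+\sum_k(Lt_k-\pi_kZ_k) \qquad [4.10]$$

Every term is nonnegative, because $Y_k\ge0$ and $t_k\ge c_k|Z_k|$. So every term tends to zero.

**Convergence of individual returns.** When $z^k\ne0$, put $q_k=c_kZ_k/t_k\in[-1,1]$. Equations 4.1 and 4.6 give $a_i=\Lambda c_kq_kb_i+\Lambda\nu_kd_i^2z_i/t_k$. Since $\nu_kd_i^2z_i^2\le t_k^2(1-q_k^2)$,

$$|a_i-\Lambda c_kq_kb_i|\le\Lambda\sqrt{\nu_k}\,\sigma_i\sqrt{1-q_k^2} \qquad [4.11]$$

Passing to subsequences if necessary, we have three cases.

1. Suppose $c_kL<\lambda$. Equation 4.10 gives $Z_k\to X_k>0$ and $t_k-c_kZ_k\to0$. Hence $q_k\to1$, and Equation 4.11 gives $a_i=\pi_kb_i+o(1)\sigma_i$.

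2. Suppose $c_kL\ge\lambda$ and $z^k=0$. Then $y_i=x_i>0$, so $a_i=\lambda_Nb_i+s_i^2y_i/\alpha$. This differs from $\pi_kb_i=\lambda b_i$ by at most $(|\lambda_N-\lambda|+\delta)\sigma_i$.

3. Suppose $c_kL\ge\lambda$ and $z^k\ne0$. The bound on $a_i$ in Equation 4.3 can be strict only where $z_i=x_i>0$. Therefore
$$\Lambda t_k=\sum_{i\in I_k}a_iz_i\le\frac1\alpha\sum_{i\in I_k}(Vy)_iz_i\le\lambda_NZ_k+\frac{\delta\,t_k}{\sqrt{\nu_k}}$$
Dividing by $t_k$ gives $\liminf q_k\ge c_kL/\lambda$. This forces $c_kL=\lambda$ and $q_k\to1$, and Equation 4.11 applies as in the first case.

> **Result 4.** *As the market becomes large, uniformly over the stocks $i$ of every sector $k$,*
> $$\mu_i-r=\beta_i\sigma_M\min\big(\lambda,\;L\sqrt{\omega_k\nu_k}\big)+o(1)\,\sigma_i \qquad [4.12]$$
> *where $(\lambda,L)$ is the unique maximizer of Equation 4.7.*

Below the crossover $\omega\nu=(\lambda/L)^2$, return per unit of beta grows as the square root of frequency. Above it, the classical model holds. Speculators demand too much from the fastest stocks, and calendar-time investors outbid them.

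When does the square root cover the whole market? Since $\lambda>0$, some $\bar Y_k$ is positive, so $\lambda\le c_{\max}L$. All sectors therefore lie on the square-root branch exactly when $\lambda=c_{\max}L$. Let $X_{\rm top}$ be the total of the $X_k$ with $c_k=c_{\max}$. Solving Equation 4.8 and requiring $\alpha\lambda\le X_{\rm top}$ shows that this happens if and only if

$$\eta\ge\frac{\alpha c_{\max}}{X_{\rm top}}\sum_{c_k<c_{\max}}c_kX_k,\qquad\text{and then}\qquad L=\frac{\sum_kc_kX_k}{\eta+\alpha c_{\max}^2} \qquad [4.13]$$

Normalize $\sigma_M$ so that the supply-weighted average beta is one, and let $\mu_M$ be the supply-weighted average of the limiting returns. Under Equation 4.13 those returns satisfy

$$\mu_i-r=\beta_i\sqrt{\frac{\omega_k\nu_k}{\nu_M}}\,(\mu_M-r),\qquad\sqrt{\nu_M}=\frac{\sum_kX_k\sqrt{\omega_k\nu_k}}{\sum_kX_k} \qquad [4.14]$$

Equation 1.2 is the case $\omega_k=1$ and $r=0$. The market's frequency, which was an input there, is now determined.

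The short-sale constraint matters. Without it, comparison with the trial holdings $y=x$ gives $y'Vy\le x'Vx$, and hence

$$\sum_i\frac{(a_i-\lambda_Nb_i)^2}{s_i^2}\le\frac{x'Vx}{\alpha^2}$$

The right-hand side stays bounded as the market grows. As in [Ross 1976], most stocks must then be close to the classical line.

## 4.4 Fully Diversified Speculators

With a single sector, Equation 4.1 reduces to $a=\Theta z/\eta$. Combining this with Equation 3.1 gives, for any $V$,¹²

$$a=\big(\alpha V^{-1}+\eta\Theta^{-1}\big)^{-1}x \qquad [4.15]$$

As $\eta/\alpha\to0$ we recover the classical model. As $\alpha/\eta\to0$, with market weights $w=x/\sum_jx_j$,

$$\frac{\mu_i-r}{\mu_M-r}\to\frac{(\Theta w)_i}{w'\Theta w} \qquad [4.16]$$

Beta must be computed from the temperature matrix. Its off-diagonal entries are:

| Ticks | $\Theta_{ij}$ |
|---|---|
| Fixed lengths | $\sigma_{ij}\min(\nu_i,\nu_j)$ |
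| Independent exponential lengths | $\sigma_{ij}\,\nu_i\nu_j/(\nu_i+\nu_j)$ |
| Treated as fully overlapping, as by Derman | $\sigma_{ij}\sqrt{\nu_i\nu_j}$ |

In a one-factor market with negligible residual risk, the last row gives Equation 1.2. The first two do not in general.

---

10. [Little 1961].
11. Equation 4.2 is then a form of the lasso of [Tibshirani 1996], with temperatures as weights. Temperature acts like the margin requirement in [Brunnermeier 2009] and [Gârleanu 2011], where constrained traders equalize a reward per unit of margin.
12. This is the aggregation rule of [Lintner 1969] for investors who use different covariance matrices.

# 5 The Gain from Mixing Frequencies

Could diversification alone, without market clearing, enforce Equation 1.2? It cannot. Let the factor be a Brownian motion $W$, let the classical relation $a_i=\lambda b_i$ hold, and let all ticks end by a fixed time $\bar T$. Then $m_i$ is the covariance of $M_i(T_i)$ with $\lambda W(\bar T)$. No one-tick portfolio, however many stocks it contains, has a Sharpe ratio above $|\lambda|\sqrt{\bar T}$. Portfolios with vanishing risk have vanishing excess return, although frequency plays no part in pricing.

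There is nevertheless an exact restriction linking returns at different frequencies. Fix constants $a_i\ne0$, $\sigma_i>0$ and $h_i=1/\nu_i$. Allow any constant correlation matrix, singular or not, and any stopping times with means $h_i$. Let $S$ be the largest Sharpe ratio among one-tick portfolios. How small can $S$ be?

Put $g_i=|a_i|h_i/\sigma_i$. Let $\Gamma$ be the least nondecreasing concave function on $[0,\infty)$ with $\Gamma(0)=0$ and $\Gamma(h_i)\ge g_i$ for all $i$. It is piecewise linear and eventually constant, and each of its corners is one of the points $(h_i,g_i)$.

Choose one stock $j$ for each corner, and let $\kappa_j>0$ be the drop in slope there. Then $\Gamma(t)=\sum_j\kappa_j\min(t,h_j)$. Its energy¹³ is

$$\mathcal E=\int_0^\infty\dot\Gamma(t)^2\,dt=\sum_{j,l}\kappa_j\kappa_l\min(h_j,h_l)=\sum_j\kappa_jg_j \qquad [5.1]$$

Consider the trade $v_j=\mathrm{sign}(a_j)\,\kappa_j/\sigma_j$ in the chosen stocks. Its expected gain is $\mathcal E$. Its squared risk is at most $\mathcal E$, because

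$$|C_{jl}|\le\sigma_j\sigma_l\,E\min(T_j,T_l)\le\sigma_j\sigma_l\min(h_j,h_l)$$

Hence $S^2\ge\mathcal E$.

To attain this bound, take $M_i=\mathrm{sign}(a_i)\,\sigma_iW$. As $\ell$ increases from $h_i$, the quantity $h_i\Gamma(\ell)/\ell$ passes continuously from $\Gamma(h_i)\ge g_i$ toward zero. Choose $\ell_i\ge h_i$ at which it equals $g_i$. Independently of $W$, let $T_i$ equal $\ell_i$ with probability $h_i/\ell_i$, and zero otherwise. Then $ET_i=h_i$ and $E\Gamma(T_i)=g_i$.

The variable $U=\int_0^\infty\dot\Gamma\,dW$ has variance $\mathcal E$. Its covariance with $M_i(T_i)$ is $\mathrm{sign}(a_i)\,\sigma_ig_i=m_i$. By the Cauchy-Schwarz inequality, $(v'm)^2\le\mathcal E\,v'Cv$ for every trade $v$.

> **Result 5.** *The minimum of $S^2$, over all correlations and all random clocks with the given frequencies, is exactly $\mathcal E$.*

Suppose in particular that $a_i=\Lambda\chi_i$ with $\Lambda>0$, and that the distinct frequencies are $\nu_{(1)}>\dots>\nu_{(n)}$. Then $g_i=\Lambda\sqrt{h_i}$, so every point is a corner. The first segment of $\Gamma$ contributes $\Lambda^2$ to $\mathcal E$. A segment from $h$ to $\tilde h$ contributes $\Lambda^2(\sqrt{\tilde h}-\sqrt h)/(\sqrt{\tilde h}+\sqrt h)$. Therefore

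$$S^2\ge\Lambda^2\left[1+\sum_{j=1}^{n-1}\tanh\left(\frac14\ln\frac{\nu_{(j)}}{\nu_{(j+1)}}\right)\right] \qquad [5.2]$$

and the constant cannot be improved. As the frequencies fill a band, the bracket tends to $1+\frac14\ln(\nu_{\max}/\nu_{\min})$.

Under the temperature law, a speculator always gains by combining different frequencies, even if the stocks are perfectly correlated. No choice of clocks lets the law hold across an unlimited range of frequencies with a bounded Sharpe ratio. The unavoidable gain in $S^2$ grows only logarithmically with that range.

---

13. Concave majorants are familiar as energy minimizers in Brownian boundary-crossing problems; see [Bischoff 2005]. Bounding Sharpe ratios by the volatility of a pricing variable, as we do with $U$, is the method of [Hansen 1991].

# 6 Conclusion

We have placed speculators who count ticks and investors who follow the calendar in one market, and shown that they determine a unique stationary set of expected returns.

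When single-stock speculators dominate, the temperature law holds asymptotically with stochastic frequencies, volatilities and correlations. In a steady market it is exact beyond a critical arrival rate. In both cases the intrinsic-time Sharpe ratio is explicit.

The frequency-adjusted Capital Asset Pricing Model needs more. We obtained it for speculators who diversify within sectors, facing investors who cannot sell short. Frequency is then multiplied by the overlap of the ticks, and the classical price of risk is a ceiling. Speculators who mix frequencies price stocks by the temperature matrix.

These are results about a model, and I have not tested them on data. The model takes volatilities and activity levels as given and assumes correct beliefs. In Equation 4.4 an influx of speculators lowers the reward for risk. An account of bubbles would need something further, such as the feedback from past returns to trading that Derman sketched.

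# Appendix: Why Holdings Determine Trades

We prove facts (a) and (b) of Section 3.4. Fix a stock and drop its index.

Let $A(t)=\int_0^tn(s)\,ds$ for real $t$, and let $\bar F(\theta)=\mathrm{Prob}(\xi>\theta)$. Equation 3.8 gives $p(s)=\bar F(A(s))$. Let $\psi_\theta$ shift the market by the calendar time $A^{-1}(\theta)$. These maps form a measurable group, the shifts in intrinsic time. Substituting $\theta=-A(-s)$ in Equation 3.4 gives

$$Pu=\int_0^\infty\bar F(\theta)\,(u/n)\circ\psi_{-\theta}\;d\theta \qquad [A1]$$

Since $\int_0^\infty\bar F\,d\theta=E\xi=1$, the choice $u=nx$ gives $Pu=x$. This is fact (a).

The maps $\psi_\theta$ preserve the probability $Q$ with density $n/En$. This is a standard property of time changes [Totoki 1966], and has a short proof. For bounded $f$ and any $t>0$, stationarity gives

$$E[n\,f\circ\psi_\theta]=\frac1tE\int_0^{A(t)}f\circ\psi_{\theta+\tau}\,d\tau$$

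The right-hand side differs from its value at $\theta=0$ by at most $2|\theta|\sup|f|/t$. Now let $t\to\infty$.

The $\psi_\theta$ therefore act as a measurable, hence strongly continuous, unitary group on the separable space $L^2(Q)$. Let $\varsigma$ be the spectral measure of $u/n$, whose total mass is $E_Q(u/n)^2$. By Stone's theorem and Equation A1,

$$E_Q(Pu)^2=\int_{-\infty}^{\infty}\left|\frac{1-Ee^{-i\zeta\xi}}{\zeta}\right|^2\varsigma(d\zeta) \qquad [A2]$$

where the integrand equals one at $\zeta=0$. It can vanish at $\zeta\ne0$ only if $\xi$ is concentrated on the multiples of $2\pi/\zeta$, which we excluded. So $Pu=0$ forces $\varsigma=0$, and hence $u=0$.

The orthogonal complement of the range of $P^*$ is the kernel of $P$, so that range is dense. This is fact (b).
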